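\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Sig}{\Sigma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Weighted Hardy inequality: a short proof]{Weighted Hardy inequality with a singular submanifold on the boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fall and Mahmoudi determined when the best constant is attained in a weighted Hardy inequality whose weight is singular along a closed submanifold $\Sig_k$ of the boundary. We give a short, self-contained proof of their result, including the critical case. It rests on one formula for products of powers of the Euclidean distances to the boundary and to $\Sig_k$. No Fermi coordinates, logarithmic remainder terms or auxiliary domains are needed.
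\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth bounded domain $\Om\subset\R^N$, $N\ge2$, and a smooth compact submanifold $\Sig_k\subset\partial\Om$ without boundary, of dimension $0\le k\le N-1$. Write $\delta=\dist(\cdot,\Sig_k)$. For $\la\in\R$, we ask whether the infimum
\begin{equation}\label{eq:mu}
\mu_\la(\Om,\Sig_k)=\inf_{u\in H^1_0(\Om)\setminus\{0\}}
\frac{\displaystyle\int_\Om p|\nabla u|^2\,dx-\la\int_\Om\eta\,\delta^{-2}u^2\,dx}
{\displaystyle\int_\Om q\,\delta^{-2}u^2\,dx}
\end{equation}
is attained. The standing assumptions on the weights are
\begin{equation}\label{eq:weights}
\begin{gathered}
p,q\in C^2(\overline\Om),\qquad p,q>0\ \text{ in }\overline\Om,\qquad \max_{\Sig_k}\frac qp=1,\\
\eta\in \mathrm{Lip}(\overline\Om),\qquad \eta>0\ \text{ in }\overline\Om\setminus\Sig_k,\qquad \eta=0\ \text{ on }\Sig_k .
\end{gathered}
\end{equation}
The answer involves the integral
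\[
I_k=\int_{\Sig_k}\frac{d\sigma}{\sqrt{1-q(\sigma)/p(\sigma)}}\in(0,\infty].
\]
For $k=0$, $d\sigma$ is the counting measure, so that $I_0=\infty$.

The case $\Sig_k=\partial\Om$ is due to Brezis and Marcus \cite{BM} and, at the critical value of $\la$, to Brezis, Marcus and Shafrir \cite{BMS}. Fall \cite{F} dealt with a single point. The dimensions $1\le k\le N-2$ were settled by Fall and Mahmoudi \cite[Theorems 1.1 and 1.2]{FM}, and their two theorems are the subject of this note. Our proof does not distinguish between dimensions, so we state them for all $k$.

\begin{Theorem}\label{th:main}
Assume \eqref{eq:weights}. There is $\la^*=\la^*(p,q,\eta,\Om,\Sig_k)\in\R$ such that
\[
\mu_\la(\Om,\Sig_k)=\frac{(N-k)^2}{4}\ \text{ for }\la\le\la^*,\qquad
\mu_\la(\Om,\Sig_k)<\frac{(N-k)^2}{4}\ \text{ for }\la>\la^*.
\]
Problem \eqref{eq:mu} has a minimizer for every $\la>\la^*$, and has none for $\la<\la^*$.
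\end{Theorem}

At the threshold, $I_k$ decides.

\begin{Theorem}\label{th:crit}
Assume \eqref{eq:weights}. For $\la=\la^*$, problem \eqref{eq:mu} has a minimizer if and only if $I_k<\infty$.
\end{Theorem}

Since $I_k=\infty$ when $p=q$, the unweighted case follows.

\begin{Corollary}
If $p=q=1$ and $\eta=\delta^2$, then \eqref{eq:mu} has a minimizer exactly when $\la>\la^*$.
\end{Corollary}

As in \cite{BMS,FM}, we compare solutions with a subsolution and a supersolution near $\Sig_k$. Most of the work in \cite{FM} goes into constructing them. There $\delta$ is replaced by a ``projection distance'', built from the geodesic distance on $\partial\Om$ and expanded in Fermi coordinates. The resulting approximate ground state is corrected by powers of a logarithm and by factors $e^{Md}$, where $d=\dist(\cdot,\partial\Om)$. The comparison is then carried out in two auxiliary domains, with the help of an improved Hardy inequality that needs a third barrier. The later papers of Marcus and Nguyen \cite{MN} and of Barbatis, Gkikas and Tertikas \cite{BGT} also rely on the projection distance.

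Two observations make these constructions unnecessary. First, Taylor's formula gives
\[
\delta\,\nabla\delta\cdot\nabla d=d+O(\delta^2).
\]
Working with $\delta$ itself therefore costs an error $O(1/d)$ in the potential. This is no worse than the curvature term $\Delta d/d$, which is present in any case. Second, a single product of powers absorbs all the errors at once. With $m=N-k$, our subsolution and supersolution are
\[
d\,\delta^{\,a-\frac m2}\Big(1\pm\delta^{\frac14}\,(d/\delta)^{\frac1{16m}}\Big),
\]
where the exponent $a$ is given in \eqref{eq:a}. The same supersolution yields the only local Hardy inequality that we need.

The remaining ideas are not new. The variable exponent, with the distance added under a square root, is taken from \cite{FM}, which follows \cite{BMS}. So is the approximation of the critical problem by $\la\downarrow\la^*$. The treatment of $\la\ne\la^*$ goes back to \cite{BM}. Adding or subtracting a higher power of the distance is known as Agmon's trick, see \cite{MMP,LP}; our correction is a version of it with two distances. For related results, see \cite{GR} on a singular boundary point and \cite{T} on submanifolds of compact manifolds.

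\section{Preliminaries and notations}\label{s:pn}

We abbreviate $\Sig=\Sig_k$ and $\mu_\la=\mu_\la(\Om,\Sig_k)$, and set
\[
m=N-k,\qquad \kappa=\frac{m^2}4,\qquad \rho=\frac qp,\qquad \Om_\beta=\{x\in\Om:\delta(x)<\beta\}.
\]
From now on $d$ is the signed distance to $\partial\Om$, so that $0<d\le\delta$ in $\Om$. The letters $c,C$ denote positive constants, which may always depend on $\Om,\Sig,p,q,\eta$. For $\la,t\in\R$, let
\begin{align*}
L_{\la,t}u&=-\dv(p\nabla u)-(tq+\la\eta)\,\delta^{-2}u,\\
Q_{\la,t}(u,v)&=\int\big(p\nabla u\cdot\nabla v-(tq+\la\eta)\,\delta^{-2}uv\big),\qquad
B(u)=\int q\,\delta^{-2}u^2,
\end{align*}
and $Q_{\la,t}(u)=Q_{\la,t}(u,u)$. Thus $\mu_\la$ is the largest $t$ for which $Q_{\la,t}\ge0$ on $H^1_0(\Om)$, and the minimizers are the functions $u\ne0$ with $Q_{\la,\mu_\la}(u)=0$. If $u$ is a minimizer, then $L_{\la,\mu_\la}u=0$, and $|u|$ is a minimizer too. Expanding $|\nabla(\chi u)|^2$ gives the classical identity
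\begin{equation}\label{eq:id}
Q_{\la,t}(\chi u)=Q_{\la,t}(u,\chi^2u)+\int p\,u^2|\nabla\chi|^2 .
\end{equation}

We use the following two textbook facts.

\smallskip\noindent
\textbf{(H)} \emph{Hardy's inequality} \cite[Comments on Chapter 9]{B}. If $u\in H^1_0(\Om)$, then $\|u/d\|_{L^2}\le C\|\nabla u\|_{L^2}$. Conversely, if $u\in H^1(\Om)$ and $u/d\in L^2(\Om)$, then $u\in H^1_0(\Om)$. In particular, $Q_{\la,t}$ and $B$ are continuous on $H^1_0(\Om)$.

\smallskip\noindent
\textbf{(R)} \emph{Regularity away from $\Sig$} \cite[Chapters 3, 6 and 8]{GT}. Let $0\le u\in H^1_0(\Om)$, $u\ne0$, solve $L_{\la,t}u=0$, and let $\beta>0$. Then
\[
c\,d\le u\le C\|u\|_{L^2(\Om)}\,d\qquad\text{in }\Om\setminus\Om_{\beta/2},
\]
where $c$ depends on $u$ and $\beta$, while $C$ depends only on $\beta$ and on a bound for $|\la|+|t|$. Indeed, the coefficients are locally Lipschitz in $\overline\Om\setminus\Sig$. The upper bound comes from the local $C^1$ estimate up to the boundary, and the lower bound from the strong maximum principle and Hopf's lemma.

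\smallskip
Fix $\beta_0\in(0,\frac1{16})$ so small that $d$ and the nearest point projection $\pi$ onto $\Sig$ are smooth in $\{x\in\R^N:\delta(x)<2\beta_0\}$. On $\{0<\delta<\beta_0\}$ we have the usual polar coordinates $x=\sigma+r\theta$, where $\sigma=\pi(x)$, $r=\delta(x)$ and $\theta\in S^{m-1}$ is a unit vector of $\R^N$ normal to $\Sig$ at $\sigma$. One such vector is $\nabla d(\sigma)$, and $d(x)=r\,\theta\cdot\nabla d(\sigma)+O(r^2)$. Hence, if $\beta_0$ is small enough,
\begin{equation}\label{eq:polar}
dx\asymp r^{m-1}\,dr\,d\theta\,d\sigma,\qquad\quad
d(x)\ge\frac r4\ \text{ whenever }\ \theta\cdot\nabla d(\sigma)>\frac12 .
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between two positive constants.

\begin{Lemma}\label{le:geo}
In $\Om_{\beta_0}$ we have $|\nabla d|=|\nabla\delta|=1$ and
\[
\Delta d=O(1),\qquad \delta\,\Delta\delta=m-1+O(\delta),\qquad \delta\,\nabla\delta\cdot\nabla d=d+O(\delta^2).
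\]
\end{Lemma}

\begin{proof}
Only the last two relations need a proof. We have $\delta\nabla\delta=x-\pi(x)$. At points of $\Sig$, $D\pi$ is the orthogonal projection onto the tangent space, so $\dv\pi=k+O(\delta)$. Taking the divergence, we get $1+\delta\Delta\delta=m+O(\delta)$. The last relation is Taylor's formula
\[
0=d(\pi(x))=d(x)-\nabla d(x)\cdot(x-\pi(x))+O(\delta^2).\qedhere
\]
\end{proof}

Let $s\in[0,1]$, and let $\alpha\in C^2(\Om_{\beta_0})$ satisfy, for some $K$,
\begin{equation}\label{eq:alpha}
0\le\alpha\le K,\qquad|\nabla\alpha|\le K\delta^{-1/2},\qquad|\Delta\alpha|\le K\delta^{-3/2}.
\end{equation}
We define
\[
W_{s,\alpha}=\Big(\frac d\delta\Big)^{s}d\,\delta^{\alpha-\frac m2},\qquad\quad
E=\frac{|\log\delta|}{d\sqrt\delta}.
\]
The function $E$ will bound all error terms. Note that $1\le1/\delta\le1/d\le E\le C/d^2$ in $\Om_{\beta_0}$.

\begin{Lemma}\label{le:formula}
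In $\Om_{\beta_0}$, the function $W=W_{s,\alpha}$ satisfies $|\nabla W|\le CW/d$ and
\begin{equation}\label{eq:formula}
\frac{L_{\la,t}W}{pW}=-\frac{s(1+s)}{d^2}+\frac{(\frac m2+s)^2-\alpha^2-t\,\rho\circ\pi}{\delta^2}+O(E).
\end{equation}
The constants depend only on $K$ and on a bound for $|\la|+|t|$.
\end{Lemma}

\begin{proof}
Put $\gamma=\alpha-s-\frac m2$, so that $\log W=(1+s)\log d+\gamma\log\delta$. By \eqref{eq:alpha},
\[
\nabla\log W=(1+s)\frac{\nabla d}d+\gamma\frac{\nabla\delta}\delta+O\Big(\frac{|\log\delta|}{\sqrt\delta}\Big).
\]
Each of the three terms is $O(1/d)$, which proves the gradient bound. Lemma \ref{le:geo} and \eqref{eq:alpha} now give
\begin{align*}
|\nabla\log W|^2&=\frac{(1+s)^2}{d^2}+\frac{\gamma^2+2(1+s)\gamma}{\delta^2}+O(E),\\
\Delta\log W&=(1+s)\Delta\log d+\gamma\,\Delta\log\delta+2\frac{\nabla\alpha\cdot\nabla\delta}{\delta}+(\log\delta)\,\Delta\alpha\\
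&=-\frac{1+s}{d^2}+\frac{(m-2)\gamma}{\delta^2}+O(E).
\end{align*}
Adding these, and using $\gamma(\gamma+m+2s)=\alpha^2-(\frac m2+s)^2$, we find
\[
\frac{\Delta W}W=\frac{s(1+s)}{d^2}+\frac{\alpha^2-(\frac m2+s)^2}{\delta^2}+O(E).
\]
Finally, $\nabla p\cdot\nabla W=O(W/d)$, and $(tq+\la\eta)/p=t\,\rho\circ\pi+O(\delta)$ by \eqref{eq:weights}.
\end{proof}

The next lemma shows where $I_k$ comes from.

\begin{Lemma}\label{le:int}
Let $b:\Sig\to(0,m]$ be continuous, and let $W=W_{0,\alpha}$ with $b\circ\pi\le\alpha\le b\circ\pi+\sqrt\delta$. Let $0<\beta\le\beta_0$, let $S$ be open in $\Sig$, and put $D=\Om_\beta\cap\pi^{-1}(S)$. Then
\[
c\int_S\frac{d\sigma}b\le\int_D\frac{W^2}{\delta^2}\le\int_D\frac{W^2}{d^2}\le C\int_S\frac{d\sigma}b,
\]
with constants depending only on $\beta$.
\end{Lemma}

\begin{proof}
Since $\sqrt\delta\,|\log\delta|$ is bounded, $W^2/d^2=\delta^{2\alpha-m}\asymp r^{2b(\sigma)-m}$. Moreover,
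\[
\int_0^\beta r^{2b-m}\,r^{m-1}\,dr=\frac{\beta^{2b}}{2b}\asymp\frac1b.
\]
Now apply \eqref{eq:polar}. For the upper bound, integrate over all $\theta$. For the lower bound, integrate over the cap $\theta\cdot\nabla d(\sigma)>\frac12$, on which $x\in\Om$ and $d\ge\delta/4$.
\end{proof}

\subsection{Construction of a subsolution and a supersolution}

For $0\le t\le\kappa$, define
\begin{equation}\label{eq:a}
a_t=\sqrt{\kappa-t\,\rho\circ\pi+\delta},\qquad
w_t=W_{0,a_t},\qquad z_t=W_{s,a_t+\frac14}\ \text{ with }\ s=\frac1{16m}.
\end{equation}
As $\rho\le1$ on $\Sig$, we have $a_t\ge\sqrt\delta$. Also
\[
2a_t\nabla a_t=\nabla(a_t^2)=O(1),\qquad 2a_t\Delta a_t=\Delta(a_t^2)-2|\nabla a_t|^2=O(1/\delta).
\]
Hence $a_t$ and $a_t+\frac14$ satisfy \eqref{eq:alpha} with $K$ independent of $t$. Since $z_t=(d/\delta)^s\delta^{1/4}w_t$,
\begin{equation}\label{eq:zw}
d\,\delta^{-3/4}\,w_t\le z_t\le\tfrac12w_t\qquad\text{in }\Om_{\beta_0}.
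\end{equation}

\begin{Lemma}\label{le:barrier}
For every $\Lambda>0$ there is $\beta\in(0,\beta_0)$ such that, for all $|\la|\le\Lambda$ and $0\le t\le\kappa$,
\[
L_{\la,t}(w_t+z_t)\le0\le L_{\la,t}(w_t-z_t)\qquad\text{in }\Om_\beta .
\]
\end{Lemma}

\begin{proof}
For $w_t$, the second numerator on the right of \eqref{eq:formula} equals $-\delta$. Hence $|L_{\la,t}w_t|\le CE\,pw_t$. For $z_t$, it equals
\[
-\delta+ms+s^2-\tfrac12a_t-\tfrac1{16}\le s^2,
\]
by the choice of $s$. Since $d\le\delta$, it follows that $L_{\la,t}z_t\le(-s\,d^{-2}+CE)\,pz_t$. By \eqref{eq:zw},
\[
\frac{L_{\la,t}z_t+|L_{\la,t}w_t|}{pw_t}\le-\frac{s}{d\,\delta^{3/4}}+CE
=\frac{-s+C\delta^{1/4}|\log\delta|}{d\,\delta^{3/4}} .
\]
The right-hand side is negative for small $\delta$, and both inequalities follow.
\end{proof}

We record three more properties of these functions, for this $\beta$. Directly from the definition,
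\begin{equation}\label{eq:shell}
w_t\asymp d\quad\text{in }\Om_\beta\setminus\Om_{\beta/2},\quad\text{uniformly in }t\in[0,\kappa].
\end{equation}
Lemma \ref{le:int} with $b=\sqrt{\kappa-t\rho}$ gives
\begin{equation}\label{eq:J}
\int_{\Om_\beta}\frac{w_t^2}{\delta^2}\asymp J(t):=\int_\Sig\frac{d\sigma}{\sqrt{\kappa-t\rho}},\quad\text{uniformly in }t\in[0,\kappa).
\end{equation}
By monotone convergence, $J(t)$ increases to $I_k/\sqrt\kappa$ as $t\uparrow\kappa$. Finally, the same lemma, \eqref{eq:zw} and the gradient bound of Lemma \ref{le:formula} show that
\begin{equation}\label{eq:X}
w_t,\,z_t\in X_\beta:=\{v\in H^1(\Om_\beta):\ v/d\in L^2(\Om_\beta)\}\quad\text{for }t\in[0,\kappa).
\end{equation}

\section{Existence of $\la^*$}

The supersolution gives a Hardy inequality with constant $\kappa$ near $\Sig$.

\begin{Lemma}\label{le:hardy}
Let $\Lambda,\beta$ be as in Lemma \ref{le:barrier}, and let $|\la|\le\Lambda$. Then
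\begin{align}
Q_{\la,\kappa}(u)&\ge0&&\text{for all }u\in H^1_0(\Om_\beta),\label{eq:loc}\\
Q_{\la,\kappa}(u)&\ge-C\int_{\Om\setminus\Om_{\beta/2}}u^2&&\text{for all }u\in H^1_0(\Om),\label{eq:glob}
\end{align}
where $C$ depends on $\Lambda$ and $\beta$.
\end{Lemma}

\begin{proof}
Let $U=w_\kappa-z_\kappa>0$ and $u\in C_c^\infty(\Om_\beta)$. Identity \eqref{eq:id}, applied to $U$ with $\chi=u/U$, gives
\[
Q_{\la,\kappa}(u)\ge Q_{\la,\kappa}(U,u^2/U)=\int\frac{u^2}U\,L_{\la,\kappa}U\ge0,
\]
and \eqref{eq:loc} follows by density.

Next, take smooth functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ on $\{\delta\le\beta/2\}$ and $\chi_1$ has compact support in $\{\delta<\beta\}$. For $u\in H^1_0(\Om)$, \eqref{eq:id} gives
\[
Q_{\la,\kappa}(u)=Q_{\la,\kappa}(\chi_1u)+Q_{\la,\kappa}(\chi_2u)-\int p\,u^2\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big).
\]
The first term is nonnegative by \eqref{eq:loc}. The other two involve only the set $\Om\setminus\Om_{\beta/2}$, where $\delta^{-2}$ is bounded. This proves \eqref{eq:glob}.
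\end{proof}

\begin{Lemma}\label{le:star}
The function $\la\mapsto\mu_\la$ is continuous, and there is $\la^*\in\R$ such that $\mu_\la=\kappa$ for $\la\le\la^*$ and $\mu_\la<\kappa$ for $\la>\la^*$.
\end{Lemma}

\begin{proof}
\textbf{Step 1:} $\mu_\la\le\kappa$ for every $\la$. Fix $t>\kappa$ and a point $\sigma_0\in\Sig$ with $\rho(\sigma_0)=1$. Choose $\chi\in C_c^\infty(\{\delta<\beta_0\})$, equal to $1$ near $\sigma_0$, with support so small that $t\,\rho\circ\pi\ge\kappa+c$ on it. Let $W=W_{0,\varepsilon}$, with a constant exponent $\varepsilon\in(0,1)$.

By Lemmas \ref{le:formula} and \ref{le:int}, $|\nabla W|+d\,|L_{\la,t}W|\le CW/d\in L^2(\Om_{\beta_0})$. By (H), therefore, $\chi W$ and $\chi^2W$ belong to $H^1_0(\Om_{\beta_0})$, and the formula $Q_{\la,t}(W,\varphi)=\int\varphi\,L_{\la,t}W$ extends from test functions to all $\varphi$ in that space. From \eqref{eq:id} and \eqref{eq:formula} we get
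\[
Q_{\la,t}(\chi W)=\int\chi^2W\,L_{\la,t}W+\int pW^2|\nabla\chi|^2
\le-c\int_{\Om_{\beta_0}}\frac{\chi^2W^2}{\delta^2}+C\int_{\Om_{\beta_0}}EW^2,
\]
with $c,C$ independent of $\varepsilon$. The first integral on the right is at least $c/\varepsilon$, by Lemma \ref{le:int} applied near $\sigma_0$. The second stays bounded as $\varepsilon\to0$, because $EW^2\le\delta^{\frac12-m}|\log\delta|$, which is integrable by \eqref{eq:polar}. Thus $Q_{\la,t}(\chi W)<0$ for small $\varepsilon$, and $\mu_\la<t$.

\smallskip\noindent
\textbf{Step 2:} $\mu_\la\ge\kappa$ for some $\la$. The weight $\eta\,\delta^{-2}$ has a positive lower bound on $\Om\setminus\Om_{\beta/2}$. So \eqref{eq:glob} with $\la=0$ gives $Q_{0,\kappa}(u)\ge-C\int\eta\,\delta^{-2}u^2$, that is, $Q_{-C,\kappa}\ge0$.

\smallskip
To conclude, note that $\mu_\la$ is an infimum of affine functions of $\la$ with slopes in $[-\max(\eta/q),0)$, and that $\mu_0\ge0$. It is therefore finite, Lipschitz and nonincreasing, and it tends to $-\infty$ as $\la\to+\infty$. By the two steps, the set $\{\la:\mu_\la=\kappa\}$ has the form $(-\infty,\la^*]$.
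\end{proof}

\section{Non-existence result}

Both halves of Theorem \ref{th:crit} rely on the following comparison principle. It is needed only for $t<\kappa$, which is why \eqref{eq:loc} requires no remainder term.

\begin{Lemma}\label{le:comp}
Let $\Lambda,\beta$ be as in Lemma \ref{le:barrier}, $|\la|\le\Lambda$ and $t<\kappa$. Suppose that $v\in X_\beta$ satisfies $L_{\la,t}v\le0$ weakly in $\Om_\beta$, and that $v\le0$ in $\Om_\beta\setminus\Om_{\beta/2}$. Then $v\le0$ in $\Om_\beta$.
\end{Lemma}

\begin{proof}
The function $v^+$ vanishes outside $\Om_{\beta/2}$, so $v^+\in H^1_0(\Om_\beta)$ by (H). Also by (H), $Q_{\la,t}(v,\cdot)$ is continuous on this space. We may therefore test the inequality with $v^+$, and \eqref{eq:loc} gives
\[
0\ge Q_{\la,t}(v,v^+)=Q_{\la,\kappa}(v^+)+(\kappa-t)B(v^+)\ge(\kappa-t)B(v^+).\qedhere
\]
\end{proof}

In this section and the next, $\beta$ is given by Lemma \ref{le:barrier} with $\Lambda=|\la^*|+1$.

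\begin{Theorem}\label{th:ne}
If $I_k=\infty$, then $\mu_{\la^*}$ is not attained.
\end{Theorem}

\begin{proof}
Suppose that $u\ge0$ is a minimizer. Then $u\in X_\beta$ by (H), and for every $t\in[0,\kappa)$,
\[
L_{\la^*,t}u=(\kappa-t)\,q\,\delta^{-2}u\ge0 .
\]
By (R), \eqref{eq:zw} and \eqref{eq:shell}, there is $c>0$, independent of $t$, such that $c(w_t+z_t)\le u$ in $\Om_\beta\setminus\Om_{\beta/2}$. In view of Lemma \ref{le:barrier} and \eqref{eq:X}, Lemma \ref{le:comp} applies to $v=c(w_t+z_t)-u$. Hence $c\,w_t\le u$ in $\Om_\beta$, and \eqref{eq:J} gives $J(t)\le CB(u)$ with $C$ independent of $t$. Letting $t\uparrow\kappa$, we obtain $I_k<\infty$.
\end{proof}

\section{Existence of minimizers for $\mu_\la(\Om,\Sig_k)$}

To show that $\mu_\la$ is attained, it suffices to find $u_n\in H^1_0(\Om)$ with
\begin{equation}\label{eq:seq}
\sup_nB(u_n)<\infty,\qquad Q_{\la,\mu_\la}(u_n)\to0,\qquad\liminf_{n\to\infty}\|u_n\|_{L^2(\Om)}>0 .
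\end{equation}
Indeed, the first two conditions bound $(u_n)$ in $H^1_0(\Om)$. A subsequence converges weakly in $H^1_0(\Om)$ and strongly in $L^2(\Om)$ to some $u$, and $u\ne0$ by the third condition. The quadratic form $Q_{\la,\mu_\la}$ is continuous and nonnegative, hence weakly lower semicontinuous. Thus $Q_{\la,\mu_\la}(u)=0$.

\begin{Theorem}\label{th:ex}
If $\la>\la^*$, then $\mu_\la$ is attained.
\end{Theorem}

\begin{proof}
Let $(u_n)$ be a minimizing sequence with $B(u_n)=1$. By Lemma \ref{le:hardy}, applied with any $\Lambda>|\la|$,
\[
o(1)=Q_{\la,\mu_\la}(u_n)=\kappa-\mu_\la+Q_{\la,\kappa}(u_n)\ge\kappa-\mu_\la-C\|u_n\|_{L^2(\Om)}^2 .
\]
Since $\mu_\la<\kappa$, \eqref{eq:seq} holds.
\end{proof}

\begin{Theorem}\label{th:excrit}
If $I_k<\infty$, then $\mu_{\la^*}$ is attained.
\end{Theorem}

\begin{proof}
Put $\la_n=\la^*+1/n$ and $t_n=\mu_{\la_n}$. By Lemma \ref{le:star}, $t_n\to\kappa$, and $0\le t_n<\kappa$ for large $n$. Theorem \ref{th:ex} provides minimizers $u_n\ge0$ for $\mu_{\la_n}$, which we normalize by $\|u_n\|_{L^2(\Om)}=1$. They solve $L_{\la_n,t_n}u_n=0$.

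By (R), \eqref{eq:zw} and \eqref{eq:shell}, there is $C$, independent of $n$, such that $u_n\le C(w_{t_n}-z_{t_n})$ in $\Om_\beta\setminus\Om_{\beta/2}$. By Lemma \ref{le:barrier}, \eqref{eq:X} and Lemma \ref{le:comp}, this inequality holds throughout $\Om_\beta$. Hence \eqref{eq:J} gives
\[
B(u_n)\le CJ(t_n)+C\beta^{-2}\le C(I_k+1).
\]
Since $Q_{\la_n,t_n}(u_n)=0$, it follows that
\[
|Q_{\la^*,\kappa}(u_n)|\le C\big(|\la_n-\la^*|+|t_n-\kappa|\big)B(u_n)\to0 .
\]
So \eqref{eq:seq} holds with $\la=\la^*$.
\end{proof}

\section{Proof of Theorem \ref{th:main} and Theorem \ref{th:crit}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{le:star} provides $\la^*$, and Theorem \ref{th:ex} provides a minimizer for $\la>\la^*$. If $u$ were a minimizer for some $\la<\la^*$, then $Q_{\la,\kappa}(u)=0$, and so
\[
Q_{\la^*,\kappa}(u)=-(\la^*-\la)\int_\Om\eta\,\delta^{-2}u^2<0 .
\]
This contradicts $\mu_{\la^*}=\kappa$.
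\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
The two implications are Theorems \ref{th:ne} and \ref{th:excrit}.
\end{proof}

\end{document}
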